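# Large particle densities and the sharp large-friction rate for pressureless Euler–Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pressureless Euler equations coupled by drag to the compressible Navier–Stokes equations in $\mathbb R^d$. Li, Shou and Zhang proved global existence in critical spaces for small particle densities, uniformly in the relaxation time $\tau$. For $d\ge3$ they proved convergence to the drift-flux model at rate $\sqrt\tau$. We remove the smallness of the particle density in every dimension $d\ge2$. For ill-prepared data of the same critical regularity, we prove global convergence at the optimal rate $\tau$ if $d\ge3$, and at any order below one if $d=2$, in norms that are weaker at high frequencies. We also determine the sharp rate in a scale of norms that includes theirs.

## 1. Introduction and results

For $d\ge2$ and $\tau\in[0,1]$ consider
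$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tn+\operatorname{div}(nv)=0,\\
n(\partial_tv+v\cdot\nabla v)+\nabla P(n)=\mathcal Av-\rho w,\\
w=\partial_tu+u\cdot\nabla u,\qquad \tau w=v-u .
\end{cases}\tag{S}
$$
Here $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, with $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure $P$ is smooth, and $P'(1)>0$ is normalized to $1$. We write $a=n-1$. The total momentum $m=nv+\rho u$ satisfies
$$
\partial_tm+\operatorname{div}(nv\otimes v+\rho u\otimes u)+\nabla P(n)=\mathcal Av. \tag{1}
$$
For $\tau>0$, (S) implies the conservative Euler–Navier–Stokes system of [1], and is equivalent to it when $\rho>0$. For $\tau=0$ we have $u=v$, and (S) is the drift-flux model.

### Previous results

For fixed $\tau$, global solutions were obtained by Choi and Kwon [2] on the torus and by Guo, Wu and Zhang [3] near constant states in $\mathbb R^3$. Further references are in [1].

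The best results uniform in $\tau$ that we know are those of Li, Shou and Zhang [1, Theorems 2.1 and 2.3]. They prove global existence when all the data, including $\rho_0$, are small in critical Besov spaces. They also prove a global error bound $O(\sqrt\tau)$ when $d\ge3$.

Large densities have been treated for related models. Danchin [4] allows any nonnegative $\rho_0\in L^1\cap L^\infty$ when the fluid is incompressible, $d=3$ and $\tau=1$, with additional integrability of the velocity. Vasseur and Zatorska [5] prove stability of nonconstant equilibria of one-velocity two-fluid models on finite time intervals.

### Notation

Put $N=d/2$, $B^\sigma=\dot B^\sigma_{2,1}$ and $f_j=\dot\Delta_jf$. On an unknown, the subscript $0$ means the initial value. Define
$$
\|f\|_{B^{\alpha,\sigma}}=\sum_{j\le0}2^{j\alpha}\|f_j\|_2+\sum_{j>0}2^{j\sigma}\|f_j\|_2 .
$$
Thus $B^{\alpha,\sigma}$ is $B^\alpha\cap B^\sigma$ if $\alpha\le\sigma$, and $B^\alpha+B^\sigma$ if $\alpha\ge\sigma$. For $s\in[N-1,N]$ set
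$$
R=B^{N-1,N},\qquad X^s=B^{N-1,s},\qquad Y^s=B^{N,s}.
$$
In $L^\infty B^{\alpha,\sigma}$ the supremum in time is taken inside the sum (the Chemin–Lerner norm). On a time interval $[0,T]$ let
$$
\begin{aligned}
A_s&=\|(a,\nabla a,v)\|_{L^\infty B^s}+\|v\|_{L^1B^{s+2}}+\|a\|_{L^1B^{s+2,s+1}},\\
\mathcal N&=A_{N-1}+\|u\|_{L^\infty B^{N-1}}+\|u\|_{L^1B^{N+1}}+\tau\|u\|_{L^\infty B^{N+1}}+\|w\|_{L^1Y^{N-1}}.
\end{aligned}
$$
The data are measured by
$$
\begin{aligned}
D&=\|(a_0,\nabla a_0,u_0,v_0)\|_{B^{N-1}}+\tau\|u_0\|_{B^{N+1}},\\
D_s&=D+\|(a_0,\nabla a_0,u_0,v_0,\sqrt\tau\,\nabla u_0)\|_{B^s}.
\end{aligned}
$$
By interpolation, $\|(a,v)\|_{L^2B^{s+1}}\lesssim A_s$ and $D_{N-1}\lesssim D$.

By a *solution* we mean one with $\rho,a\in C_tR$, $u,v\in C_tB^{N-1}$, $n>0$, and $\mathcal N<\infty$ on compact time intervals. We denote by $y(t)$ the particle path $\dot y=u(t,y)$, $y(0)=0$. Constants may depend on $d,\mu,\lambda,P,s$ and the profile $\bar\rho$ below, but never on $\tau$ or $T$.

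### Main results

**Theorem 1.** *Let $d\ge2$ and let $\bar\rho\in R$ be nonnegative, of any size. There are $\delta,C>0$ with the following property. Let $\tau\in[0,1]$, $\rho_0\ge0$, $u_0=v_0$ if $\tau=0$, and*
$$
\|\rho_0-\bar\rho\|_R+D\le\delta. \tag{2}
$$
*Then (S) has a unique global solution, and on $[0,\infty)$*
$$
\mathcal N\le CD,\qquad \|\rho\|_{L^\infty R}\le C\|\rho_0\|_R .
$$
*Moreover, $\sup_{t\ge0}\|\rho(t,\cdot+y(t))-\bar\rho\|_R\to0$, uniformly in $\tau$, as the left side of (2) tends to $0$.*

For two solutions $(\rho,u,a,v)$ and $(\rho',u',a',v')$ write $\tilde\rho=\rho-\rho'$, and so on. Put
$$
\begin{aligned}
\mathcal E_s&=\|(\tilde\rho,\tilde a)\|_{L^\infty B^{N-2,s-1}}+\|\tilde m\|_{L^\infty B^{N-2,s-2}}+\|(\tilde u,\tilde v)\|_{L^1Y^s}+\|\tilde a\|_{L^1B^{N,s-1}},\\
\mathcal E_s^0&=\|(\tilde\rho_0,\tilde a_0)\|_{B^{N-2,s-1}}+\|\tilde m_0\|_{B^{N-2,s-2}} .
\end{aligned}
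$$

**Theorem 2.** *Let $\bar\rho$ be as above and $s=N-1+\theta$, where $\theta\in[0,1]$, and $\theta>0$ if $d=2$. There are $\delta,C>0$ with the following property. Take a solution with $\tau\in(0,1]$ and a primed solution of the drift-flux model, both with data satisfying (2). Then on $[0,\infty)$*
$$
C^{-1}\tau\|u_0\|_{Y^s}\ \le\ \mathcal E_s\ \le\ C\Big(\mathcal E_s^0+\min\{\tau^{1-\theta/2}D,\ \tau D_s\}\Big).
$$
*Here $D$ and $D_s$ refer to the unprimed data, and $D_s$ may be large or infinite.*

The natural limit data are $\rho_0'=\rho_0$, $n_0'=n_0$ and $v_0'=m_0/(\rho_0+n_0)$. They give $\mathcal E_s^0=0$ and satisfy (2) up to a constant factor. No relation between $u_0$ and $v_0$ is assumed. With this choice, the new conclusions are as follows.

1. **Large densities.** One may take $\rho_0=\bar\rho$ arbitrarily large and with vacuum regions. The setting of [1] is $\bar\rho=0$.
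2. **First order at critical regularity.** For $d\ge3$, the case $\theta=0$ gives
$$
\|(\tilde\rho,\tilde n)\|_{L^\infty \dot B^{d/2-2}_{2,1}}+\|(\tilde u,\tilde v)\|_{L^1(\dot B^{d/2}_{2,1}+\dot B^{d/2-1}_{2,1})}\le C\tau D .
$$
These norms are bounded by $C\sqrt\tau$ in [1]. The order $\tau$ is exact for every fixed $u_0\neq0$.
3. **Dimension two, and the full norm of [1].** For $d\ge3$ and $\theta=1$, $\mathcal E_s$ is equivalent to the error norm of [1], because $\frac m{\rho+n}-v'=\frac{\tilde m-(\tilde\rho+\tilde a)v'}{\rho+n}$. We obtain $\mathcal E_N\lesssim\sqrt\tau$ also for $d=2$, and $\mathcal E_N\lesssim\tau$ for all $d\ge2$ if $D_N$ is bounded.
4. **Sharpness.** Every exponent $1-\theta/2$ is optimal under (2); see Section 6.

We do not treat the endpoint $d=2$, $\theta=0$. The dependence of $\delta$ on $\bar\rho$ is not explicit.

### Method

For large $\bar\rho$ the drag is not a perturbation. We invert it in $L^1$ in time by localizing in time frequency, as in Wiener's lemma; compare the use of operator-valued Wiener theorems in [9]. For the error estimate we subtract a paraproduct from the momentum difference, in the spirit of Alinhac's good unknown [10].

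The space $Y^{N-1}$ for the relative velocity and the use of the summed momentum equation come from [1]. At high frequencies we use Hoff's effective flux, as in Haspot [8].

## 2. Standard tools

We abbreviate $|f|_p=\|f\|_{L^p_tL^2_x}$.

**Products** [6, Chapter 2]. We have $B^N\subset L^\infty$ and
$$
B^\alpha\cdot B^\sigma\subset B^{\alpha+\sigma-N}\qquad(\alpha,\sigma\le N,\ \alpha+\sigma>0). \tag{3}
$$
In particular, for $s\in[N-1,N]$,
$$
R\cdot Y^s\subset X^s,\qquad B^N\cdot Y^s\subset Y^s. \tag{4}
$$
For $\sigma>0$ we have the tame estimate $\|fg\|_{B^\sigma}\lesssim\|f\|_\infty\|g\|_{B^\sigma}+\|g\|_\infty\|f\|_{B^\sigma}$. If $k$ is smooth and $k(0)=0$, then $\|k(f)\|_{B^N}\le C(k,\|f\|_\infty)\|f\|_{B^N}$.

Bony's decomposition reads $fg=\pi(f,g)+\pi^*(g,f)$, where $\pi(f,g)=\sum\dot S_{j-1}f\,g_j$ and $\pi^*(f,g)=\sum\dot S_{j+2}f\,g_j$. For $\alpha\le N$, $\pi$ maps $B^\alpha\times B^\sigma$ to $B^{\alpha+\sigma-N}$. So does $\pi^*$ if also $\alpha+\sigma>0$.

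**Transport** [6, Chapters 2–3]. Suppose $\partial_th+b\cdot\nabla h+\gamma h=q$, with $\gamma\ge0$ and $\nabla b\in L^1B^N$. For $-N<\sigma\le N+1$,
$$
\frac d{dt}\|h_j\|_2+\gamma\|h_j\|_2\le\|q_j\|_2+r_j,\qquad \sum_j2^{j\sigma}r_j\lesssim\|\nabla b\|_{B^N}\|h\|_{B^\sigma}. \tag{5}
$$
For $-N<\sigma\le N$ the equation is well posed in $C_tB^\sigma$, and by (3) one may add terms bilinear in $\nabla b$ and $h$.

**Linearized Navier–Stokes.** Consider
$$
\partial_ta+\operatorname{div}v=f,\qquad \partial_tv-\mathcal Av+\nabla a=g. \tag{L}
$$
With $\ell_j=\max(1,2^j)$, Danchin's estimate ([7]; [6, Chapter 10]) is
$$
|(\ell_ja_j,v_j)|_\infty+4^j|(\ell_j^{-1}a_j,v_j)|_1\lesssim\|(\ell_ja_j,v_j)(0)\|_2+|(\ell_jf_j,g_j)|_1. \tag{6}
$$
The force $\Gamma=\mathcal Av-\nabla a$ satisfies
$$
|\Gamma_j|_1\lesssim\max(1,2^{-j})\big(\|(a_j,v_j)(0)\|_2+|(f_j,g_j)|_1\big). \tag{7}
$$
To prove (7), we may take $f=g=0$ by Duhamel's formula. It then follows directly from (6) if $j\le0$ or $a_0=0$. If $j>0$ and $v_0=0$, apply (6) to $(\partial_ta,\partial_tv)=(\partial_ta,\Gamma)$, which solves (L) with data $(0,-\nabla a_0)$.

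We also use the identity
$$
\nu\operatorname{div}v=a+\Delta^{-1}\operatorname{div}\Gamma. \tag{8}
$$

## 3. Inverting the drag operator

Fix $s\in[N-1,N]$ and write $X=X^s$, $Y=Y^s$. For $g\in L^1(\mathbb R;X)$, let $\mathcal Sg$ be the velocity in the forward solution of (L) with source $(0,g)$. It is defined on each block by Duhamel's integral from $-\infty$. Put $\mathcal Tg=\partial_t\mathcal Sg=g+\Gamma$. By (6), (7) and (L),
$$
\begin{gathered}
|\mathcal Sg_j|_1\lesssim4^{-j}|g_j|_1,\qquad |\mathcal Tg_j|_1\lesssim\max(1,2^{-j})|g_j|_1,\\
|\partial_t(\mathcal T-\mathrm{Id})g_j|_1\le C_j|g_j|_1 .
\end{gathered}\tag{9}
$$
In particular, $\mathcal T:L^1X\to L^1Y$ is bounded.

Let $K_\tau$ be convolution in time with $\tau^{-1}e^{-t/\tau}\mathbf 1_{t>0}$, and let $K_0=\mathrm{Id}$. By (4),
$$
M_\tau w=w+K_\tau\mathcal T(\bar\rho w)
$$
defines a bounded operator on $L^1(\mathbb R;Y)$. It is causal and commutes with convolutions in time. Functions on $(0,T)$ are extended by zero.

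**Proposition 3.** *Let $0\le\bar\rho\in R$. For all $\tau\in[0,1]$, $T>0$ and $w\in L^1(0,T;Y)$,*
$$
\|w\|_{L^1(0,T;Y)}\le C\|M_\tau w\|_{L^1(0,T;Y)} .
$$

*Proof.* In Steps 1–4 we work on the whole line and allow complex values. Write $\|\cdot\|$ for the norm of $L^1(\mathbb R;Y)$, and $F=M_\tau w$.

**Step 1: extreme spatial frequencies.** A superscript $J$ on a norm means that only the blocks $|j|>J$ are counted. We claim that
$$
\|w\|^J+\|\bar\rho w\|^J_{L^1X}\le C\|F\|+o(1)\|w\|\qquad(J\to\infty), \tag{10}
$$
uniformly in $w$ and $\tau$.

Put $c_j=(\bar\rho w)_j-\bar\rho w_j$. We first show that
$$
\sum_{j<-J}2^{j(N-1)}|(\bar\rho w)_j|_1+\sum_{j>J}2^{js}|c_j|_1\le o(1)\|w\|. \tag{11}
$$
By (4), the left side is at most $C\|\bar\rho\|_R\|w\|$, with $C$ independent of $\bar\rho$. By density, it is therefore enough to prove (11) for a Schwartz function $\bar\rho$, of any sign, with compact Fourier support.

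For such $\bar\rho$, the inclusion $Y\subset L^\infty+L^2$ gives $\|\bar\rho w\|_{L^1_x}\lesssim\|w\|_Y$. Hence $\|(\bar\rho w)_j\|_2\lesssim2^{jN}\|w\|_Y$. For large $j$, the elementary commutator bound gives $\|c_j\|_2\lesssim2^{-j}\sum_{|k-j|\le2}\|w_k\|_2$. This proves (11).

The low-frequency part of (10) follows from (9) and (11). For the high-frequency part, put $\mathcal T_0=\partial_t(\partial_t-\mathcal A)^{-1}$. From (L),
$$
\mathcal T-\mathcal T_0=(\partial_t-\mathcal A)^{-1}\nabla\operatorname{div}\mathcal S .
$$
So $F_j^*:=w_j+K_\tau\mathcal T_0(\bar\rho w)_j$ satisfies
$$
|F_j^*|_1\le|F_j|_1+C4^{-j}|(\bar\rho w)_j|_1 .
$$
Set $V=-(\partial_t-\mathcal A)^{-1}(\bar\rho w)_j$, $U=K_\tau V$ and $p=\partial_tU=w_j-F_j^*$. These are spectrally supported in $|\xi|\sim2^j$, and $U,V\in W^{1,1}(\mathbb R;L^2)$. They solve
$$
\partial_tV+\bar\rho p-\mathcal AV=q:=-c_j-\bar\rho F_j^*,\qquad \tau p=V-U .
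$$
Let $E^2=\|V\|_2^2+\int\bar\rho|U|^2$. Testing with $V=U+\tau p$ gives
$$
\tfrac12\tfrac d{dt}E^2+c4^j\|V\|_2^2+\tau\!\int\bar\rho|p|^2\le\|q\|_2E .
$$
Since $E^2\lesssim\|V\|_2^2+\tau^2\int\bar\rho|p|^2$, we obtain $\min(4^j,\tau^{-1})|V|_1\lesssim|q|_1$.

If $\tau4^j\ge1$, then $|p|_1\le2\tau^{-1}|V|_1\lesssim|q|_1$. If $\tau4^j<1$, the equation
$$
\tau\partial_tp+(1+\bar\rho)p=\mathcal AV+q
$$
gives $|p|_1\le|\mathcal AV+q|_1\lesssim|q|_1$. In both cases,
$$
|w_j|_1+|(\bar\rho w)_j|_1\lesssim|F_j|_1+|c_j|_1+4^{-j}|(\bar\rho w)_j|_1 .
$$
For large $j$ the last term is absorbed, and (10) follows from (11).

Fixing a large $J_0$ in (10), we deduce
$$
\|w\|\le C\|F\|+C\sum_{|j|\le J_0}|\mathcal T(\bar\rho w)_j|_1. \tag{12}
$$

**Step 2: small time frequencies.** Suppose the time spectrum of $w$ lies in $[-\omega_*,\omega_*]$. Bernstein's inequality in time and (9) give
$$
|\mathcal T(\bar\rho w)_j|_1\lesssim\omega_*4^{-j}|(\bar\rho w)_j|_1 .
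$$
For a fixed small $\omega_*$, (12) yields $\|w\|\le C\|F\|$.

**Step 3: large time frequencies.** The operator $\mathrm{Id}+K_\tau\bar\rho$ has the inverse
$$
G\mapsto G-\int_0^\infty e^{-r}\,\bar\rho\,e^{-r\bar\rho}\,G(\cdot-\tau r)\,dr ,
$$
as one checks by Fourier transform in time. This inverse is bounded on $L^1Y$, uniformly in $\tau$. Indeed, $e_r=e^{-r\bar\rho}-1$ satisfies $\|e_r\|_\infty\le1$ and $e_{2r}=e_r^2+2e_r$. The tame estimate gives $\|e_{2r}\|_{B^N}\le C\|e_r\|_{B^N}$. So $\|e_r\|_{B^N}$ grows at most polynomially, and (4) applies. Therefore
$$
\|w\|\lesssim\|F\|+\|(\mathcal T-\mathrm{Id})(\bar\rho w)\| .
$$

Suppose the time spectrum of $w$ lies in $\{|\omega|\ge\Omega\}$. Functions with such a spectrum satisfy $|h|_1\lesssim\Omega^{-1}|\partial_th|_1$. Use this with the last bound of (9) for $|j|\le J$, and use (9) and (10) for $|j|>J$. We get
$$
\|w\|\le C\|F\|+\big(o(1)+C_J\Omega^{-1}\big)\|w\| .
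$$
Choosing first $J$ and then $\Omega$ large gives $\|w\|\le C\|F\|$.

**Step 4: intermediate time frequencies.** At time frequency $\omega\ne0$, the symbol of $M_\tau$ is
$$
M_\tau(\omega)z=z+(1+i\tau\omega)^{-1}\mathcal T(\omega)(\bar\rho z),
$$
where
$$
\mathcal T(\omega)=i\omega\big(i\omega-\mathcal A-(i\omega)^{-1}\nabla\operatorname{div}\big)^{-1}.
$$
On solenoidal and potential fields, $\mathcal T(\omega)$ has the respective symbols
$$
\frac{i\omega}{i\omega+\mu|\xi|^2},\qquad\frac{\omega^2}{\omega^2-(1+i\nu\omega)|\xi|^2}.
$$
These and their $\omega$-derivatives are $O((1+|\xi|^2)^{-1})$, locally uniformly in $\omega\neq0$. So $M_\tau(\omega)\in\mathcal L(Y)$ is smooth in $(\tau,\omega)\in[0,1]\times(\mathbb R\setminus\{0\})$.

Let $\omega$ range over a compact subset of $\mathbb R\setminus\{0\}$, and let $\epsilon$ be small. If $w$ has time spectrum in $[\omega-\epsilon,\omega+\epsilon]$, then
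$$
\|M_\tau w-M_\tau(\omega)w\|\le C\epsilon\|w\|. \tag{13}
$$
To see this, take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The function $\zeta\mapsto\chi(\zeta)(M_\tau(\omega+\epsilon\zeta)-M_\tau(\omega))$ has $C^2$ norm $O(\epsilon)$. Its inverse Fourier transform therefore has norm $O(\epsilon)$ in $L^1(\mathbb R;\mathcal L(Y))$, which gives (13).

Now let $z\in Y$, and let $\kappa$ be a Schwartz function with $\|\kappa\|_{L^1}=1$ and spectrum in $[-1,1]$. Apply (12), (9) and (13) to $e^{i\omega t}\epsilon\kappa(\epsilon t)z$, and let $\epsilon\to0$. This gives
$$
\|z\|_Y\le C\|M_\tau(\omega)z\|_Y+C\sum_{|j|\le J_0}\|(\bar\rho z)_j\|_2. \tag{14}
$$

Each map $z\mapsto(\bar\rho z)_j$ is compact from $Y$ to $L^2$. For Schwartz $\bar\rho$ this is Rellich's theorem, since $\widehat{\bar\rho z}$ is bounded in $H^1$ when $\|z\|_Y\le1$. The general case follows by density and (4).

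Next, $M_\tau(\omega)$ is injective. Suppose $M_\tau(\omega)z=0$. The symbol bound and (4) give $z\in B^{N-1}\cap B^{s+2}$. If $z\in B^\alpha$ with $0<\alpha\le N$, then $\bar\rho z\in B^{\alpha-1}$ by (3), and so $z\in B^{\alpha-1}$. After finitely many steps we reach a nonpositive index, so $z\in H^2$. Moreover,
$$
\big(i\omega-\mathcal A-(i\omega)^{-1}\nabla\operatorname{div}\big)z+\frac{i\omega}{1+i\tau\omega}\,\bar\rho z=0 .
$$
The real part of the inner product with $z$ is
$$
\langle-\mathcal Az,z\rangle+\frac{\tau\omega^2}{1+\tau^2\omega^2}\int\bar\rho|z|^2=0 .
$$
Hence $z=0$.

It follows that $M_\tau(\omega)$ is bounded below. Otherwise there would be unit vectors $z^k$ with $M_\tau(\omega)z^k\to0$. By (14) and compactness, a subsequence would converge to a unit vector in the kernel.

By norm continuity, the lower bound is uniform for $\tau\in[0,1]$ and $\omega_*/4\le|\omega|\le4\Omega$. By (13) there is a fixed $\epsilon>0$ such that $\|w\|\le C\|F\|$ whenever the time spectrum of $w$ lies within $\epsilon$ of one such $\omega$.

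Take a finite smooth partition of unity in $\omega$ subordinate to the ranges of Steps 2–4. The corresponding multipliers are bounded on $L^1Y$ and commute with $M_\tau$. Summing the pieces gives
$$
\|w\|\le C\|M_\tau w\|\qquad\text{for all }w\in L^1(\mathbb R;Y). \tag{15}
$$

**Step 5: finite intervals.** Estimate (15) applies to each profile $\zeta\bar\rho$, $0\le\zeta\le1$. The corresponding operators form a continuous path of operators that are bounded below on the invariant subspace $L^1(T,\infty;Y)$. The path starts at the identity. By the method of continuity, $M_\tau$ maps this subspace onto itself.

Given $w\in L^1(0,T;Y)$, choose $w^+\in L^1(T,\infty;Y)$ with $M_\tau w^+=\mathbf 1_{t>T}M_\tau w$. Applying (15) to $w-w^+$ proves the proposition. ∎

## 4. Uniform bounds and existence for $\tau>0$

The fluid unknowns solve (L) with sources $(-\operatorname{div}(av),\,G-\rho w/n)$, where
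$$
G=-v\cdot\nabla v-\frac a{1+a}\mathcal Av+\Big(1-\frac{P'(1+a)}{1+a}\Big)\nabla a .
$$

**Lemma 4.** *Let $s\in[N-1,N]$. If $A_{N-1}$ is small enough and $A_s<\infty$, then*
$$
A_s\lesssim\|(a_0,\nabla a_0,v_0)\|_{B^s}+\|\rho w\|_{L^1B^s}.
$$

*Proof.* The product rules and the $L^2B^N$ and $L^2B^{s+1}$ bounds for $(a,v)$ give
$$
\|(\operatorname{div}(av),G)\|_{L^1B^s}+\|a\operatorname{div}v\|_{L^1B^{s+1}}\lesssim A_{N-1}A_s. \tag{16}
$$
Let $\Lambda$ be the right side of the lemma plus $A_{N-1}A_s$. By (6), the low-frequency part of $A_s$ is $O(\Lambda)$. By (7), $\sum_{j>0}2^{js}|\Gamma_j|_1\lesssim\Lambda$. By (8),
$$
\partial_ta+v\cdot\nabla a+\nu^{-1}a=-\nu^{-1}\Delta^{-1}\operatorname{div}\Gamma-a\operatorname{div}v .
$$
Summing (5) over $j>0$ with $\sigma=s+1$ gives
$$
\sum_{j>0}2^{j(s+1)}(|a_j|_\infty+|a_j|_1)\lesssim\Lambda .
$$
The high frequencies of $v$ are then bounded using $\mathcal Av=\Gamma+\nabla a$ and $\partial_tv=\Gamma+G-\rho w/n$. Thus $A_s\lesssim\Lambda$, and the term $A_{N-1}A_s$ is absorbed. ∎

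Suppose $\|u\|_{L^1B^{N+1}}\le1$. Then (5) and Gronwall's lemma give
$$
\|\rho\|_{L^\infty R}\lesssim\|\rho_0\|_R. \tag{17}
$$
Applied to $\tau(\partial_tu+u\cdot\nabla u)+u=v$, they also give
$$
\begin{aligned}
\|u\|_{L^pB^\sigma}&\lesssim\tau^{1/p}\|u_0\|_{B^\sigma}+\|v\|_{L^pB^\sigma}\qquad(p=1,2,\infty),\\
\tau\|u\|_{L^\infty B^\sigma}&\lesssim\tau\|u_0\|_{B^\sigma}+\|v\|_{L^1B^\sigma},
\end{aligned}\tag{18}
$$
for $N-1\le\sigma\le N+1$. For $\tau=0$ these bounds are trivial.

**Proposition 5.** *For a solution on $[0,T]$ with $\tau\in[0,1]$, put*
$$
\beta=\|\rho_0-\bar\rho\|_R+\mathcal N,\qquad \eta=\sup_{t\le T}\|\rho(t,\cdot+y(t))-\bar\rho\|_R .
$$
*Then $\eta\to0$ as $\beta\to0$, uniformly in $\tau$ and $T$. Fix $s\in[N-1,N]$. If $\beta$ is small enough, then $\mathcal N\le CD$. If in addition $\tau>0$ and $A_s<\infty$, then*
$$
A_s+\|w\|_{L^1Y^s}\le CD_s. \tag{19}
$$

*Proof.* Let $\phi$ be a Schwartz function and $\phi^y=\phi(\cdot-y(t))$. The difference $r=\rho-\phi^y$ solves
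$$
\partial_tr+\operatorname{div}(ru)=-\phi^y\operatorname{div}u-(u-\dot y)\cdot\nabla\phi^y .
$$
We have
$$
u(t,x+y)-\dot y=\int_0^1x\cdot(\nabla u)(t,y+\zeta x)\,d\zeta ,
$$
and dilations are uniformly bounded on $B^N$. By (3), the source term has $R$ norm at most $C_\phi\|u\|_{B^{N+1}}$. So (5) gives
$$
\eta\le C\|\bar\rho-\phi\|_R+C_\phi\beta .
$$
The first assertion follows by density.

Now replace every unknown $k(t,x)$ by $k(t,x+y(t))$. This preserves all the norms in $\mathcal N$ and $A_s$. In this frame, $(a,v)$ solves (L) with sources $(f,g-\bar\rho w)$, and $\partial_tu=w+h$, where
$$
\begin{gathered}
f=-\operatorname{div}(av)+\dot y\cdot\nabla a,\qquad h=(\dot y-u)\cdot\nabla u,\\
g=G+\dot y\cdot\nabla v+(\bar\rho-\rho/n)w .
\end{gathered}
$$
Let $(a^L,v^L)$ solve (L) with data $(a_0,v_0)$ and sources $(f,g)$, and let $\Gamma^L$ be its force. Then $\partial_tv=\Gamma^L+g-\mathcal T(\bar\rho w)$. Since $\tau\partial_tw+w=\partial_tv-h$, we obtain
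$$
M_\tau w=\tau^{-1}e^{-t/\tau}(v_0-u_0)+K_\tau(\Gamma^L+g-h).
$$
The first term is absent if $\tau=0$.

Put $W=\|w\|_{L^1Y^s}$. It is finite if $s=N-1$, and also if $\tau>0$, because $u,v\in L^2B^N$. Proposition 3 and (7) give
$$
W\lesssim D_s+\|(f,g,h)\|_{L^1X^s}.
$$
We have $\|\dot y\|_{L^2}\lesssim\|u\|_{L^2B^N}\lesssim\beta$ and $\sup_t\|\bar\rho-\rho/n\|_R\lesssim\eta+\beta$. Use (4), (16) at the indices $N-1$ and $s$, and (18) with $p=2$. This yields
$$
W\lesssim D_s+(\beta+\eta)(A_{N-1}+A_s+W).
$$
Lemma 4, (4) and (17) give $A_{N-1}+A_s\lesssim D_s+W$. For small $\beta$ we conclude that $A_s+W\lesssim D_s$. The case $s=N-1$, together with (18), gives $\mathcal N\lesssim D$. ∎

**Local existence for $\tau>0$.** Use the Friedrichs scheme, in which the data and nonlinear terms are truncated to $k^{-1}\le|\xi|\le k$ (see [6, Chapter 10] and [1, §3.2]). The truncation is an orthogonal projection commuting with $\dot\Delta_j$. So Lemma 4, (17) and (18) hold for the approximations. Put
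$$
B=\|\rho\|_{L^\infty R}+\|u\|_{L^\infty(B^{N-1}\cap B^{N+1})}.
$$
As long as $T\le1$, $TB\le1$ and $A_{N-1}$ is small, these estimates give, for $\sigma\in\{N-1,s\}$,
$$
B\lesssim B(0)+\tau^{-1}A_{N-1},\qquad A_\sigma\lesssim A_\sigma(0)+\tau^{-1}TB\,(A_\sigma+B).
$$
If $A_{N-1}(0)$ is small, we get bounds independent of $k$ on an interval whose length depends only on $\tau$ and a bound for $B(0)$.

The equations bound the time derivatives. Local compactness and the Fatou property then give a solution, with $A_s<\infty$ if $D_s<\infty$. It is continuous in time, because its blocks are continuous and its Chemin–Lerner norms are finite. The sign of $\rho$ is preserved along characteristics.

**Global existence for $\tau>0$.** The function $T\mapsto\mathcal N$ is continuous and equals $D$ at $T=0$. Under (2) with $\delta$ small, Proposition 5 and a continuity argument give $\mathcal N\le CD$ on the whole interval of existence. By (17), the local construction can be restarted with a fixed time step. So the solution is global, and it satisfies (19) if $D_s<\infty$.

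The same continuity argument shows that *every* solution with $\tau\in[0,1]$ and data satisfying (2) obeys all the bounds of Theorem 1.

## 5. A stability estimate

**Proposition 6.** *Let $s\in[N-1,N]$ with $s>0$. Consider two solutions on $[0,T]$ with parameters $\tau,\tau'\in[0,1]$. Let $\eta$ be as in Proposition 5 for the unprimed solution. If $\varepsilon:=\mathcal N+\mathcal N'+\eta$ is small enough, then*
$$
\mathcal E_s\le C\Big(\mathcal E_s^0+\min\big\{\|\tilde u-\tilde v\|_{L^1Y^s},\ \|\tilde u\|_{L^1Y^s}\big\}\Big).
$$

*Proof.* We drop the index $s$ and assume $\mathcal E^0<\infty$. Set
$$
X_1=B^{N-2,s-1},\qquad Y_1=B^{N-1,s-1},\qquad Y_2=B^{N-2,s-2}.
$$
A derivative maps $X$ to $X_1$, $Y$ to $Y_1$, and $Y_1$ to $Y_2$. Also $X_1\subset Y_1\cap Y_2$. Since $s-1>-N$, (3) gives
$$
B^N\cdot B^{s-1}\subset B^{s-1},\qquad B^N\cdot Y_1\subset Y_1,\qquad B^{N-1}\cdot Y\subset Y_1. \tag{20}
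$$

The quantity $\mathcal E$ is finite. Only the low frequencies of $\tilde\rho,\tilde a,\tilde m$ in $L^\infty B^{N-2}$ need checking. By (S) and (1), their time derivatives are divergences of elements of $L^1(0,T;B^{N-1})$, which suffices. By interpolation, $\|\tilde a\|_{L^2Y_1}\lesssim\mathcal E$.

We prove both bounds at once. Let
$$
(\varrho,\Sigma)=(\bar\rho,\|\tilde u-\tilde v\|_{L^1Y})\qquad\text{or}\qquad(\varrho,\Sigma)=(0,\|\tilde u\|_{L^1Y}),
$$
and put $\Lambda=\mathcal E^0+\Sigma+\varepsilon\mathcal E$. It suffices to prove $\mathcal E\lesssim\Lambda$.

**Step 1: the particle density.** We have
$$
\partial_t\tilde\rho+\operatorname{div}(\tilde\rho u')=-\operatorname{div}(\rho\tilde u),\qquad \partial_t\tilde a+\operatorname{div}(\tilde av')=-\operatorname{div}(n\tilde v). \tag{21}
$$
Let the vector field $b$ solve
$$
\partial_tb+u'\cdot\nabla b-b\cdot\nabla u'+b\operatorname{div}u'=-\rho\tilde u,\qquad b(0)=\nabla\Delta^{-1}\tilde\rho_0 .
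$$
Taking the divergence shows that $\operatorname{div}b$ solves the first equation of (21). By uniqueness in $C_tB^{s-1}$, $\operatorname{div}b=\tilde\rho$. Estimating $b$ in $L^\infty X$ by (4) and (5), we get
$$
\|\tilde\rho\|_{L^\infty X_1}\lesssim\mathcal E^0+\|\tilde u\|_{L^1Y}. \tag{22}
$$

**Step 2: a corrected momentum.** Define
$$
\Pi=\pi(v',\tilde a)+\pi(u',\tilde\rho),\qquad Z=\tilde m-\Pi .
$$
Since $\tilde m=n\tilde v+\rho\tilde u+\tilde av'+\tilde\rho u'$, we have
$$
Z=\tilde v+\rho\tilde u+H^*,\qquad H^*=a\tilde v+\pi^*(\tilde a,v')+\pi^*(\tilde\rho,u').
$$
The maps $\pi^*:X_1\times B^{N+1}\to X$ and $\pi:Y^{N-1}\times X_1\to Y_2$ are bounded. Hence
$$
\|H^*\|_{L^1X}+\|\Pi\|_{L^\infty Y_2}\lesssim\varepsilon\mathcal E,\qquad\|Z(0)\|_{Y_2}\lesssim\mathcal E^0. \tag{23}
$$
Thus $Z$ is $O(\mathcal E)$ in $L^\infty Y_2\cap L^1Y$, and so also in $L^2Y_1$.

We claim that
$$
\|\partial_t\Pi\|_{L^1Y_2}\lesssim\varepsilon\mathcal E. \tag{24}
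$$
The equations give $\|(\partial_tu',\partial_tv')\|_{L^1Y^{N-1}}\lesssim\varepsilon$, provided $\rho'$ is bounded in $R$. We include this proviso in the hypotheses: the constants and the smallness threshold of the proposition may depend on a bound for $\|\rho_0'\|_R$. In all our applications $\|\rho_0'\|_R\le\|\bar\rho\|_R+1$.

This handles the terms of $\partial_t\Pi$ in which the derivative falls on a velocity. By (20) and (21), $\partial_t\tilde a$ and $\partial_t\tilde\rho$ are $O(\mathcal E)$ in $L^1Y_1+L^2Y_2$. The velocities $u',v'$ are $O(\varepsilon)$ in $L^\infty B^{N-1}\cap L^2B^N$. Since $\pi$ maps both $B^{N-1}\times Y_1$ and $B^N\times Y_2$ to $Y_2$, (24) follows.

By (1),
$$
\partial_tZ-\mathcal A\tilde v+\nabla\tilde a=-\operatorname{div}\Phi-\partial_t\Pi ,
$$
where
$$
\begin{aligned}
\Phi={}&n(\tilde v\otimes v+v'\otimes\tilde v)+\rho(\tilde u\otimes u+u'\otimes\tilde u)\\
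&+\tilde a\,v'\otimes v'+\tilde\rho\,u'\otimes u'\\
&+\tilde a\int_0^1\big(P'(1+a'+\zeta\tilde a)-1\big)\,d\zeta\ \mathrm{Id}.
\end{aligned}
$$
Apply (20) to the three lines with the respective pairings
$$
L^1Y\times L^\infty B^{N-1},\qquad L^\infty Y_1\times L^2B^N\times L^2B^N,\qquad L^2Y_1\times L^2B^N .
$$
This gives $\|\Phi\|_{L^1Y_1}\lesssim\varepsilon\mathcal E$.

Now pass to the frame moving with $y(t)$, for both solutions. We obtain
$$
\begin{gathered}
\partial_t\tilde a+\operatorname{div}\tilde v=f,\qquad \partial_tZ-\mathcal A\tilde v+\nabla\tilde a=g,\\
Z=\tilde v+Q,\qquad Q=\varrho\tilde v+H .
\end{gathered}\tag{25}
$$
Here $H=H^*+\rho\tilde u-\varrho\tilde v$ and $f=-\operatorname{div}(a\tilde v+\tilde av')+\dot y\cdot\nabla\tilde a$. The source $g$ is the translate of $-\operatorname{div}\Phi-\partial_t\Pi+\dot y\cdot\nabla Z$.

When $\varrho=\bar\rho$, write $\rho\tilde u-\bar\rho\tilde v=\rho(\tilde u-\tilde v)+(\rho-\bar\rho)\tilde v$. Since $\|\dot y\|_{L^2}\lesssim\varepsilon$, the preceding bounds give, in both cases,
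$$
\|(\tilde a,Z)(0)\|_{Y_2}+\|(f,g)\|_{L^1Y_2}+\|H\|_{L^1X}\lesssim\Lambda. \tag{26}
$$

**Step 3: inversion.** By (25), $(\tilde a,Z)$ solves (L) with sources $(f+\operatorname{div}Q,\ g-\mathcal AQ)$. Let $(a^L,v^L)$ solve (L) with data $(\tilde a,Z)(0)$ and sources $(f,g)$. Substitution shows that $(a^L+\operatorname{div}\mathcal SQ,\ v^L+Q-\mathcal TQ)$ solves the same Cauchy problem as $(\tilde a,Z)$. Therefore
$$
\tilde a=a^L+\operatorname{div}\mathcal SQ,\qquad \tilde v=v^L-\mathcal TQ. \tag{27}
$$
Put $\psi=\mathcal A^{-1}\nabla\sum_{j\ge0}a_j^L$. For $j>0$ we have $(v^L-\psi)_j=\mathcal A^{-1}\Gamma_j^L$. From (6), (7), (26) and $\partial_ta^L=f-\operatorname{div}v^L$, we get
$$
\|v^L-\psi\|_{L^1Y}+\|\psi(0)\|_{B^{s-1}}+\|(\psi,\partial_t\psi)\|_{L^1B^{s-1}}\lesssim\Lambda. \tag{28}
$$

By (20), $q=\varrho\psi$ satisfies the same bounds as $\psi$. We claim that $\|\mathcal Tq\|_{L^1Y}\lesssim\Lambda$. At low frequencies this follows from (9), since $s\le N$. At high frequencies, note that $\mathcal Tq$ is the velocity in the solution of (L) with data $(0,q(0))$ and source $(0,\partial_tq)$. So (6) gives
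$$
4^j|\mathcal Tq_j|_1\lesssim\|q_j(0)\|_2+|\partial_tq_j|_1 ,
$$
which proves the claim.

By (27), the function $z=\tilde v-\psi$ satisfies
$$
z+\mathcal T(\varrho z)=(v^L-\psi)-\mathcal TH-\mathcal T(\varrho\psi).
$$
It belongs to $L^1Y$, because $z=(v^L-\psi)-\mathcal TQ$ and $Q\in L^1X$. Proposition 3 with $\tau=0$ now gives $\|z\|_{L^1Y}\lesssim\Lambda$. Since $Q=\varrho z+\varrho\psi+H$, we also get $\|Q\|_{L^1Y_1}\lesssim\Lambda$.

**Step 4: conclusion.** Apply (6) to $(\tilde a,Z)$ for $j\le0$, and use $\tilde v=Z-Q$. This gives
$$
\sum_{j\le0}\Big(2^{j(N-2)}|(\tilde a_j,Z_j)|_\infty+2^{jN}|(\tilde a_j,\tilde v_j)|_1\Big)\lesssim\Lambda .
$$
Let $\Gamma=\mathcal A\tilde v-\nabla\tilde a$. For $j>0$, (27) gives $\Gamma_j=\mathcal Az_j-\nabla\operatorname{div}\mathcal SQ_j$. By (9),
$$
\sum_{j>0}2^{j(s-2)}|\Gamma_j|_1\lesssim\Lambda .
$$
Since $\partial_tZ=\Gamma+g$, it follows that $\|Z\|_{L^\infty Y_2}\lesssim\Lambda$.

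Return to the original frame. By (8) and (21),
$$
\partial_t\tilde a+v'\cdot\nabla\tilde a+\nu^{-1}\tilde a=-\nu^{-1}\Delta^{-1}\operatorname{div}\Gamma-\tilde a\operatorname{div}v'-\operatorname{div}(a\tilde v).
$$
Sum (5) over $j>0$ with $\sigma=s-1>-N$. The remainders $r_j$ and the last two terms contribute $O(\varepsilon\mathcal E)$. Hence
$$
\sum_{j>0}2^{j(s-1)}(|\tilde a_j|_\infty+|\tilde a_j|_1)\lesssim\Lambda .
$$
Then $\mathcal A\tilde v=\Gamma+\nabla\tilde a$ gives $\|\tilde v\|_{L^1Y}\lesssim\Lambda$. By the definition of $\Sigma$, also $\|\tilde u\|_{L^1Y}\lesssim\Lambda$. Finally, (22) controls $\tilde\rho$, and (23) controls $\tilde m=Z+\Pi$. Thus $\mathcal E\lesssim\Lambda$. ∎

## 6. Proofs of the theorems

By Section 4, Proposition 6 applies to any two solutions whose data satisfy (2) with $\delta$ small. Such solutions also satisfy
$$
\|u-v\|_{L^1Y^{N-1}}=\tau\|w\|_{L^1Y^{N-1}}\lesssim\tau D,\qquad\|u-v\|_{L^1B^{N+1}}\lesssim D .
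$$
Interpolating at high frequencies, we obtain
$$
\|u-v\|_{L^1Y^{N-1+\theta}}\lesssim\tau^{1-\theta/2}D\qquad(0\le\theta\le1). \tag{29}
$$

### Proof of Theorem 1

The bounds, and existence for $\tau>0$, were proved in Section 4.

*Uniqueness.* Take two solutions with the same data and the same $\tau$, and apply Proposition 6 with $s=N$. If $\tau=0$, then $\tilde u=\tilde v$, so $\mathcal E_N=0$.

If $\tau>0$, the proposition gives $\|\tilde v\|_{L^1(0,t;B^N)}\lesssim\|\tilde u\|_{L^1(0,t;B^N)}$. Apply (5) to
$$
\partial_t\tilde u+u\cdot\nabla\tilde u+\tilde u\cdot\nabla u'+\tilde u/\tau=\tilde v/\tau .
$$
We get $\|\tilde u(t)\|_{B^N}\lesssim\tau^{-1}\int_0^t\|\tilde u\|_{B^N}$. Thus $\tilde u=0$ by Gronwall's lemma, and then $\mathcal E_N=0$.

*Existence for $\tau=0$.* Given $(\rho_0,n_0,v_0)$, choose $J$ with $2^J\sim\tau^{-1/2}$ and set
$$
u_0^\tau=\dot S_Jv_0,\qquad v_0^\tau=v_0+\frac{\rho_0}{n_0}(v_0-u_0^\tau).
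$$
The data $(\rho_0,u_0^\tau,n_0,v_0^\tau)$ satisfy $D^\tau\lesssim D$, and they all have total momentum $(\rho_0+n_0)v_0$. After decreasing $\delta$, they generate global solutions with parameter $\tau$.

By Proposition 6 and (29), two of these solutions are at distance $\mathcal E_N\lesssim\sqrt\tau+\sqrt{\tau'}$. So, as $\tau\to0$, the densities converge in $L^\infty B^{N-1}$, and both velocities converge in $L^1B^N$ to the same field $v$. With the uniform bounds and (3), we can pass to the limit in the mass equations and in (1), including the initial conditions.

The Fatou property gives the bounds on $A_{N-1}$ and $\rho$. The limit momentum equation reads
$$
(n+\rho)(\partial_tv+v\cdot\nabla v)=\mathcal Av-\nabla P(n).
$$
By (4), it gives $\|w\|_{L^1Y^{N-1}}\lesssim D$. Time continuity follows as in Section 4. ∎

### Proof of Theorem 2

The assumption on $\theta$ says exactly that $s>0$. Since $u'=v'$, we have $\tilde u-\tilde v=u-v=-\tau w$. The triangle inequality and Proposition 6 give
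$$
\tau\|w\|_{L^1Y^s}\le\mathcal E_s\lesssim\mathcal E_s^0+\tau\|w\|_{L^1Y^s}.
$$
The upper bound now follows from (29) and (19).

For the lower bound, regard $\partial_tu+u\cdot\nabla u=w$ as a linear transport equation with a given velocity field, and solve it backward from time $t$. By linearity, the transport estimates in $B^N$ and $B^s$ extend to $Y^s=B^N+B^s$. Therefore
$$
\|u_0\|_{Y^s}\lesssim\|u(t)\|_{B^N}+\|w\|_{L^1Y^s}.
$$
Since $u\in L^2(0,\infty;B^N)$, the first term on the right tends to zero along a sequence of times. Hence
$$
\tau\|u_0\|_{Y^s}\lesssim\tau\|w\|_{L^1Y^s}\le\|(\tilde u,\tilde v)\|_{L^1Y^s}\le\mathcal E_s. \qquad ∎
$$

### Sharpness of the exponent $1-\theta/2$

Let $\varphi\neq0$ be a real Schwartz vector field with spectrum in $\{4\le|\xi|\le8\}$. For a small fixed $\kappa>0$ take
$$
\rho_0=\bar\rho,\qquad n_0=1,\qquad v_0=0,\qquad u_0=\kappa\,\tau^{-1/2}\varphi(x/\sqrt\tau).
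$$
By scaling, $D\sim\kappa$ and $\|u_0\|_{Y^s}\sim\kappa\tau^{-\theta/2}$. With the natural limit data, Theorem 2 gives $\mathcal E_s\sim\kappa\,\tau^{1-\theta/2}$. In particular, the rate $\sqrt\tau$ in the full norm of [1] cannot be improved uniformly over data satisfying only (2).

## References

1. H.-L. Li, L.-Y. Shou, Y. Zhang, *Large-friction and incompressible limits for pressureless Euler–Navier–Stokes flows*, arXiv:2508.20730.
2. Y.-P. Choi, B. Kwon, *The Cauchy problem for the pressureless Euler/isentropic Navier–Stokes equations*, J. Differential Equations 261 (2016).
3. S. Guo, G. Wu, Y. Zhang, *Global existence and large time behaviour for the pressureless Euler–Navier–Stokes system in $\mathbb R^3$*, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024).
4. R. Danchin, *An elementary approach to the pressureless Euler–Navier–Stokes system*, arXiv:2602.06821.
5. A. F. Vasseur, E. Zatorska, *Stability of measurable equilibria for compressible two-fluid systems*, arXiv:2612.04248.
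6. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
7. R. Danchin, *Global existence in critical spaces for compressible Navier–Stokes equations*, Invent. Math. 141 (2000).
8. B. Haspot, *Existence of global strong solutions in critical spaces for barotropic viscous fluids*, Arch. Ration. Mech. Anal. 202 (2011).
9. M. Beceanu, M. Goldberg, *Schrödinger dispersive estimates for a scaling-critical class of potentials*, Comm. Math. Phys. 314 (2012).
10. S. Alinhac, *Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels*, Comm. Partial Differential Equations 14 (1989).
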